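# Global solutions with vacuum and large energy for the full compressible MHD system in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Wang proved that the heat-conducting compressible MHD system in a three-dimensional bounded domain has global classical solutions with vacuum if the initial energy is small. Their threshold depends on bounds for $\rho_0$, $\theta_0$, $\nabla u_0$ and $\nabla H_0$. We remove the small-energy hypothesis. The density need only be bounded and close to its mean in $(H^1)^*$. The other unknowns need only be close to equilibrium in scaling-critical norms. The threshold depends on the data only through an upper bound for the density. In particular, the energy may be arbitrarily large, and vacuum may fill any fraction less than one of the domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain with outer normal $n$. Write $\dot f=f_t+u\cdot\nabla f$, $\omega=\operatorname{curl}u$ and $J=\operatorname{curl}H$. We study

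$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u+Au+\nabla P=J\times H,\\
c_v\rho\dot\theta-\kappa\Delta\theta=S,\\
H_t=\operatorname{curl}(u\times H-\nu J),\qquad \operatorname{div}H=0,
\end{cases}\tag{1.1}
$$

with the boundary conditions

$$
u\cdot n=H\cdot n=\partial_n\theta=0,\qquad \omega\times n=J\times n=0\quad\text{on }\partial\Omega. \tag{1.2}
$$

Here $P=R\rho\theta$, $c_v=R/(\gamma-1)$, $\beta=2\mu+\lambda$, and

$$
\begin{gathered}
Au=-\beta\nabla\operatorname{div}u+\mu\operatorname{curl}\omega,\qquad S=Q-P\operatorname{div}u,\\
Q=Q_0(u)+\nu|J|^2,\qquad Q_0(u)=\lambda(\operatorname{div}u)^2+2\mu|\mathbb Du|^2,
\end{gathered}
$$

where $\mathbb Du$ is the symmetric gradient. The constants satisfy $\mu,\kappa,\nu,R>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_*$ for the norm of $(H^1(\Omega))^*$. Put $V=\{v\in H^1:v\cdot n=0\}$ and fix $q\in(3,6)$. Throughout, $\int\rho_0=|\Omega|$.

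### Previous results

Chen, Chen and Wang [1, Theorem 1.1] obtain a global, exponentially decaying classical solution when

$$
C_0=\int\Big(\tfrac12\rho_0|u_0|^2+\tfrac12|H_0|^2+R(\rho_0\log\rho_0-\rho_0+1)+c_v\rho_0(\theta_0-\log\theta_0-1)\Big)
$$

is small in terms of $\sup\rho_0$, $\sup\theta_0$, $\|\nabla u_0\|$ and $\|\nabla H_0\|$. Their data satisfy the regularity and compatibility conditions in Theorem 1(c) below. This is the best result I know for (1.1)–(1.2) with vacuum near a fixed positive equilibrium. It extends the small-energy theorems of Huang–Li [2], Cai–Li [3] and Li–Lü–Wang [4].

For the barotropic Navier–Stokes system in bounded domains, Xu and Zhong [5] recently obtained a threshold independent of any prescribed bound on the velocity. They require $\|\nabla u_0\|$ and the $L^2$ deviation of the pressure from its mean to be small. In [1, 3, 4, 5] the density is close to a constant in $L^2$, so the vacuum set has small measure.

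Scaling-invariant smallness conditions are known for compressible Navier–Stokes flows in the whole space and the half-space [6, 7, 8]. Critical $\dot B^{1/2}_{2,1}$ theorems with rough positive density are known for incompressible and for pressureless flows [9, 10].

### The new result

Fix $\hat\rho\ge2$ and consider data satisfying

$$
0\le\rho_0\le\hat\rho,\quad u_0,H_0\in V,\quad \operatorname{div}H_0=0,\quad \theta_0\ge0,\quad \sqrt{\rho_0}\,\theta_0\in L^2. \tag{1.3}
$$

Define

$$
\begin{aligned}
K(r)=\inf_{v,B,\zeta}\Big\{&\|\sqrt{\rho_0}(u_0-v)\|+\|H_0-B\|+\|\rho_0(\theta_0-1-\zeta)\|_*\\
&+r\big(\|\nabla v\|+\|\nabla B\|+\|\sqrt{\rho_0}\,\zeta\|\big)\Big\}.
\end{aligned}
$$

The infimum is over $v,B\in V$ and $\zeta\in C^\infty(\overline\Omega)$. By density, one may equally allow all $\zeta\in L^2(\rho_0dx)$. Our small quantity is

$$
\mathfrak s=\|\rho_0-1\|_*+\int_0^1K(r)\,r^{-3/2}\,dr .
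$$

A *weak solution* satisfies the conservative form of (1.1) in distributions, has $u,\omega,\nabla\theta,\nabla H\in L^\infty_{\rm loc}((0,\infty);H^1)$, and satisfies (1.2) in the trace sense. Moreover $(\rho,\rho u,\rho\theta,H)$ attains its initial value in $(H^1)^*$. The solution is *strong* if, on every finite interval $(0,T)$,

$$
\begin{gathered}
0\le\rho\in L^\infty W^{1,q},\qquad u,H\in L^\infty V\cap L^2H^2,\qquad \nabla u\in L^1L^\infty,\\
\sqrt\rho\,\theta\in L^\infty L^2,\qquad \theta\in L^2H^1,\qquad \sqrt t\,\theta\in L^\infty H^1\cap L^2H^2,\\
\sqrt t\,\dot u,\ \sqrt t\,H_t,\ t\dot\theta\in L^2H^1.
\end{gathered}\tag{1.4}
$$

**Theorem 1.** *There are $\varepsilon,\alpha,C>0$, depending only on $\hat\rho$, $\Omega$ and the coefficients, such that the following holds whenever the data satisfy (1.3) and $\mathfrak s\le\varepsilon$.*

**(a)** *There is a global weak solution with $0\le\rho\le2\hat\rho$ and $\theta\ge0$. For a constant $\theta_\infty\in[\frac12,\frac32]$ and all $t\ge1$,*

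$$
\|\rho-1\|+\|u\|_{W^{1,6}}+\|\theta-\theta_\infty\|_{H^2}+\|H\|_{H^2}\le Ce^{-\alpha t}. \tag{1.5}
$$

**(b)** *If $\rho_0\in W^{1,q}$, there is a unique global strong solution, and it has the properties in (a). No compatibility condition is needed.*

**(c)** *Suppose also that $\rho_0\in W^{2,q}$, $\theta_0\in H^1$, that $u_0,H_0\in H^2$ satisfy their boundary conditions, and that*

$$
Au_0+R\nabla(\rho_0\theta_0)-\operatorname{curl}H_0\times H_0=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2. \tag{1.6}
$$

*Then the solution is classical for $t>0$. More precisely, with $U=(u,\theta,H)$ and $0<s<T<\infty$,*

$$
\begin{gathered}
\rho\in C([0,T];W^{2,q}),\quad (u,H)\in C([0,T];H^2)\cap H^1(0,T;H^1),\\
u\in L^\infty(s,T;W^{3,q}),\quad (\theta,H)\in L^\infty(s,T;H^4),\\
U_t\in L^\infty(s,T;H^2)\cap H^1(s,T;H^1).
\end{gathered}\tag{1.7}
$$

Since $\rho$ is bounded, (1.5) also gives exponential decay of $\rho-1$ in every $L^p$ with $p<\infty$.

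**The theorem contains that of [1].** Put

$$
\begin{aligned}
A_0&=\|\sqrt{\rho_0}u_0\|+\|H_0\|+\|\rho_0(\theta_0-1)\|_*,\\
A_1&=\|\nabla u_0\|+\|\nabla H_0\|+\|\sqrt{\rho_0}(\theta_0-1)\|.
\end{aligned}
$$

Since $K(r)\le\min(A_0,rA_1)$,

$$
\mathfrak s\le\|\rho_0-1\|_*+4\sqrt{A_0A_1}. \tag{1.8}
$$

Under the bounds assumed in [1], the right side is $O(C_0^{1/4})$ as $C_0\to0$.

**Only critical norms are restricted.** Let $\mathcal B=(L^2,V)_{1/2,1}$, the Besov space $B^{1/2}_{2,1}$ adapted to the boundary condition. Since $L^{6/5}\subset(H^1)^*$ and $(L^{6/5},L^2)_{1/2,1}=L^{3/2,1}$,

$$
\mathfrak s\le\|\rho_0-1\|_*+C\big(\|u_0\|_{\mathcal B}+\|H_0\|_{\mathcal B}+\|\theta_0-1\|_{L^{3/2,1}}\big).
$$

The last three norms have the critical indices for the scaling $(\rho,\ell u,\ell^2\theta,\ell H)(\ell x,\ell^2t)$ of (1.1). The threshold involves no bound on $\|\nabla u_0\|$, $\|\nabla H_0\|$ or $\sup\theta_0$.

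**The energy need not be small.**

**Corollary 2.** *Fix $\Omega$ and the coefficients. There are global classical solutions, with mean density $1$ and $\theta_0=1$, for which $C_0$ is arbitrarily large and $|\{\rho_0=0\}|/|\Omega|$ is arbitrarily close to $1$.*

*Proof.* For a density $\rho$ of mean one, define

$$
w[\rho]=\nabla\chi,\qquad \beta\Delta\chi=R(\rho-1),\qquad \partial_n\chi=0. \tag{1.9}
$$

This field satisfies the slip conditions, and $Aw+R\nabla\rho=0$.

Let $f\ge0$ be smooth and $\mathbb Z^3$-periodic, with mean one and support of measure at most $\delta$ in the unit cell. Let $\rho_0^j$ be $f(jx)$ divided by its mean over $\Omega$. Take $u_0^j=w[\rho_0^j]$, $\theta_0=1$ and $H_0=0$. Then (1.6) holds with $g_0=0$, and $\rho_0^j\le\hat\rho:=2\max f$ for large $j$.

Since $\rho_0^j\rightharpoonup1$, we have $\|\rho_0^j-1\|_*+\|u_0^j\|\to0$, while $\|\nabla u_0^j\|$ stays bounded. By (1.8), Theorem 1(c) applies for large $j$. The limiting vacuum fraction is at least $1-\delta$. By Jensen's inequality, $\liminf C_0\ge R|\Omega|\log(1/\delta)$. ∎

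### Method

For such data $\nabla u$ is not small, so the viscous heating and the work of the pressure are both large. The key observation is that they cancel up to a divergence. For $w=w[\rho]$,

$$
Q_0(w)-R\rho\operatorname{div}w=\operatorname{div}\big(2\mu(w\cdot\nabla w-w\operatorname{div}w)-Rw\big). \tag{1.10}
$$

This follows from the symmetry of $\nabla w$, from $\beta\operatorname{div}w=R(\rho-1)$, and from the general identity

$$
\operatorname{div}(w\cdot\nabla w-w\operatorname{div}w)=\partial_iw_j\partial_jw_i-(\operatorname{div}w)^2 .
$$

The right side of (1.10) is small in a negative norm. We therefore estimate $u-w$ and $H$ at the $L^2$ level, and $\rho(\theta-1)$ in $(H^1)^*$. Comparing with a different approximation of the data at each time scale then gives the critical condition.

Several ingredients are borrowed. The effective-flux and material-derivative estimates follow Hoff [11] and [2], with the boundary identity used in [3]. The field $u-w$ is the effective velocity of Hoff and Haspot (see [12]). The large-time density argument is of Zlotnik's type [13]. Dyadic summation of time-weighted estimates appears in [9]. Time weights were used to remove compatibility conditions in [14].

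## 2. Standard tools

We use the Sobolev, Gagliardo–Nirenberg and Agmon inequalities, the $L^p$ Helmholtz decomposition, and Neumann elliptic regularity. If $\rho\ge0$ is bounded and has mean one, Poincaré's inequality gives

$$
\|f\|_{H^1}\le C(\|\nabla f\|+|\langle f\rangle|),\qquad \langle f\rangle:=|\Omega|^{-1}\int\rho f .
$$

We also use the following known results.

**Elliptic estimates** ([15]; see [1, Lemmas 2.4–2.6]). For $1<p<\infty$, $k\ge0$ and $v\cdot n=0$,

$$
\|v\|_{W^{k+1,p}}\le C(\|\operatorname{div}v\|_{W^{k,p}}+\|\operatorname{curl}v\|_{W^{k,p}}).
$$

If instead $v\times n=0$, this holds with $\|v\|_p$ added on the right. Under the slip conditions $v\cdot n=0$, $\operatorname{curl}v\times n=0$, we have $\|v\|_{W^{k+2,p}}\le C\|Av\|_{W^{k,p}}$, and likewise with $\Delta$ in place of $A$.

**Logarithmic estimate** ([3, Lemma 2.7]). Under the slip conditions,

$$
\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|+C. \tag{2.1}
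$$

**Local existence without vacuum** (see [1, Lemma 2.9 and Remark 2.2]). Let the data be smooth and satisfy (1.2), with $\rho_0,\theta_0>0$ on $\overline\Omega$ and $\operatorname{div}H_0=0$. Assume that $u_t(0)$, computed from (1.1), is tangent to $\partial\Omega$. Then there is a solution on a maximal interval $[0,T^*)$ with $\rho,\theta>0$, $(\rho,U)\in C([0,T^*);H^3)$ and $U\in L^2_{\rm loc}([0,T^*);H^4)$. Locally in $(0,T^*)$ one has $\partial_t^kU\in L^2H^{6-2k}$ for $k=2,3$. If $T^*<\infty$, then $\|(\rho,U)\|_{H^3}+\|1/\rho\|_\infty+\|1/\theta\|_\infty$ is unbounded.

We call these *smooth solutions*. Sections 3–6 concern them.

Put

$$
a(u,v)=\int\big(\beta\operatorname{div}u\operatorname{div}v+\mu\operatorname{curl}u\cdot\operatorname{curl}v\big),\qquad \mathbb M=H\otimes H-\tfrac12|H|^2I .
$$

The form $a$ is coercive on $V$. For $\Phi\in V$ and $\phi\in H^1$, the boundary conditions give

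$$
\int\rho\dot u\cdot\Phi+a(u,\Phi)-\int P\operatorname{div}\Phi=\int (J\times H)\cdot\Phi=-\int\mathbb M:\nabla\Phi, \tag{2.2}
$$

$$
\int H_t\cdot\Phi=\int(u\times H-\nu J)\cdot\operatorname{curl}\Phi, \tag{2.3}
$$

$$
c_v\int\rho\dot\theta\phi+\kappa\int\nabla\theta\cdot\nabla\phi=\int S\phi. \tag{2.4}
$$

Whenever we differentiate these identities in time, we keep the test function fixed and choose it afterwards.

## 3. Scale-invariant differential inequalities

In Sections 3–5, the constants $c,C>0$ and those implicit in $\approx$ depend only on $\hat\rho$, $\Omega$ and the coefficients. We work under the bootstrap assumption

$$
\rho\le2\hat\rho,\qquad \|H\|_3\le1. \tag{B}
$$

Set $w=w[\rho(t)]$, $y=u-w$, $\tau=\theta-1$ and $G=\beta\operatorname{div}u-P$. Elliptic theory and the continuity equation give

$$
\|w\|\approx\|\rho-1\|_*,\quad \|w\|_{H^1}\le C\|\rho-1\|,\quad \|w\|_{W^{1,6}}\le C,\quad \|w_t\|\le C\|\rho u\|. \tag{3.1}
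$$

Define

$$
\begin{aligned}
Y_0&=\|\nabla y\|^2+\|\nabla H\|^2+\|\sqrt\rho\,\tau\|^2,\qquad Y=1+Y_0,\\
Z&=Y^3+\|\sqrt\rho\,\dot u\|^2+\|H_t\|^2+\|\nabla\theta\|^2,\qquad \Xi=Y^{1/4}Z^{3/4},\\
\Gamma&=\Xi^2+\|\dot u\|_{H^1}^2+\|H_t\|_{H^1}^2+\|\sqrt\rho\,\dot\theta\|^2 .
\end{aligned}
$$

Then $Y\approx1+\|\nabla u\|^2+\|\nabla H\|^2+\|\sqrt\rho\,\theta\|^2$ and $\max(Z,Y^5)\le\Xi^2$. Let $\mathbf g=(\nabla u,\nabla H,P)$, so that $S$ is a quadratic form in $\mathbf g$.

**Lemma 3.** *Under (B),*

$$
\begin{gathered}
\|\mathbf g\|\le CY^{1/2},\qquad \|\mathbf g\|_6+\|(G,\omega,\theta)\|_{H^1}+\|H\|_{H^2}\le CZ^{1/2},\\
\|\mathbf g\|_3+\|(u,H)\|_\infty\le C(YZ)^{1/4},\qquad \|\mathbf g\|_4^2+\|\theta\mathbf g\|\le C\Xi,\\
\|\theta\|_{H^2}\le C(\|\sqrt\rho\,\dot\theta\|+\Xi),\qquad \|(G,\omega)\|_{W^{1,6}}\le C\Gamma^{1/2}.
\end{gathered}
$$

*Proof.* The induction equation gives $\|H\|_{H^2}\le C\|H_t\|+CY^{3/4}\|H\|_{H^2}^{1/2}$, hence $\|H\|_{H^2}\le CZ^{1/2}$. It follows that $\|J\times H\|\le CY^{3/4}Z^{1/4}$ and $\|J\times H\|_6\le C\Xi$.

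Since $\omega\times n=0$, the field $\operatorname{curl}\omega$ is tangent to $\partial\Omega$. Thus $\rho\dot u-J\times H=\nabla G-\mu\operatorname{curl}\omega$ is a Helmholtz decomposition, and

$$
\|\nabla G\|_p+\|\operatorname{curl}\omega\|_p\le C\|\rho\dot u-J\times H\|_p. \tag{3.2}
$$

This proves the bounds on $G$ and $\omega$. Poincaré's inequality bounds $\|\theta\|_{H^1}$, and the div–curl estimate then bounds $\|\nabla u\|_6$. The rest follows by interpolation and from the Neumann problem for $\theta$. ∎

**Lemma 4.** *Under (B), there are functionals $\widetilde Y\approx Y$ and $\widetilde Z\approx Z$ such that*

$$
\widetilde Y'+cZ\le CY^3, \tag{3.3}
$$

$$
\widetilde Z'+c\Gamma\le C(YZ)^{1/2}Z, \tag{3.4}
$$

$$
(\|\sqrt\rho\,\dot\theta\|^2)'+c\|\dot\theta\|_{H^1}^2\le C(YZ)^{1/2}\Gamma. \tag{3.5}
$$

*Proof of (3.3).* Take $\Phi=u_t$ in (2.2) and use $\beta\operatorname{div}u_t=G_t+P_t$. This gives

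$$
\begin{aligned}
&\frac d{dt}\Big(\frac{\|G\|^2}{2\beta}+\frac\mu2\|\omega\|^2+\int\mathbb M:\nabla u\Big)+\|\sqrt\rho\,\dot u\|^2\\
&\qquad=\int\rho\dot u\cdot(u\cdot\nabla u)+\int\mathbb M_t:\nabla u-\frac1\beta\int GP_t .
\end{aligned}
$$

The temperature equation gives

$$
\int GP_t=\int Pu\cdot\nabla G+(\gamma-1)\int(SG-\kappa\nabla\theta\cdot\nabla G).
$$

By Lemma 3 and (3.2), the right side of the first identity is at most

$$
\tfrac12\|\sqrt\rho\,\dot u\|^2+C\|\nabla\theta\|^2+C(YZ)^{3/4}.
$$

Testing (2.3) with $H_t$ and (2.4) with $\theta$ gives

$$
\tfrac12\big(\nu\|J\|^2+c_v\|\sqrt\rho\,\theta\|^2\big)'+\|H_t\|^2+\kappa\|\nabla\theta\|^2
=\int\operatorname{curl}(u\times H)\cdot H_t+\int S\theta\le C(YZ)^{3/4}.
$$

Add a large multiple of this inequality to the first, and add $1$ to the differentiated quantity. The result $\widetilde Y$ is comparable to $Y$, because (B) gives $|\int\mathbb M:\nabla u|\le C\|J\|\|\nabla u\|$. Young's inequality yields (3.3).

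*Proof of (3.4).* Extend $n$ smoothly to $\overline\Omega$, and put

$$
k=(u_iu_j\partial_in_j)\,n,\qquad \xi=\dot u+k.
$$

Differentiating $u\cdot n=0$ along $u$ shows that $\xi\in V$. Also

$$
\|k\|\le CY,\qquad \|k\|_{H^1}+\|\sqrt\rho\,\dot k\|\le C\Xi,
$$

since $|\dot k|\le C(|u||\dot u|+|u|^3)$.

Differentiate (2.2) in time, using

$$
\begin{gathered}
\frac d{dt}\int\rho\dot u\cdot\Phi=\int\rho\ddot u\cdot\Phi+\int\rho\dot u\cdot(u\cdot\nabla\Phi),\\
G_t=\beta\operatorname{div}\dot u-R\rho\dot\theta-u\cdot\nabla G+O(|\mathbf g|^2),\\
\omega_t=\operatorname{curl}\dot u-u\cdot\nabla\omega+O(|\mathbf g|^2).
\end{gathered}\tag{3.6}
$$

Lemma 3 gives

$$
\int\rho\ddot u\cdot\Phi+a(\dot u,\Phi)\le C(\Xi+\|\sqrt\rho\,\dot\theta\|)\|\Phi\|_{H^1}.
$$

Taking $\Phi=\xi$ and using the bounds on $k$, we obtain

$$
(\|\sqrt\rho\,\xi\|^2)'+c\|\dot u\|_{H^1}^2\le C\|\sqrt\rho\,\dot\theta\|^2+C\Xi^2. \tag{3.7}
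$$

By (B), $\|(u\times H)_t\|\le C(\|\dot u\|_{H^1}+\Xi)$. Differentiating (2.3) and testing with $H_t$ therefore gives

$$
(\|H_t\|^2)'+c\|H_t\|_{H^1}^2\le C\|\dot u\|_{H^1}^2+C\Xi^2. \tag{3.8}
$$

Next test (2.4) with $\theta_t=\dot\theta-u\cdot\nabla\theta$, and write $\int Q\theta_t=(\int Q\theta)'-\int Q_t\theta$. We have $\|u\cdot\nabla\theta\|\le C\Xi$ and

$$
Q_t=-\operatorname{div}(Q_0(u)u)+O\big(|\mathbf g|(|\nabla\dot u|+|\nabla H_t|+|\mathbf g|^2)\big).
$$

Integrating the divergence by parts and using Lemma 3, we get

$$
\Big(\kappa\|\nabla\theta\|^2-2\int Q\theta\Big)'+c\|\sqrt\rho\,\dot\theta\|^2\le C\Xi\big(\Xi+\|\dot u\|_{H^1}+\|H_t\|_{H^1}\big). \tag{3.9}
$$

Form $(3.8)+L\,(3.7)+L^2\,(3.9)$ with $L$ large, and apply Young's inequality. Then add a large multiple of $(\widetilde Y^3)'\le CY^5\le C\Xi^2$. Since $|\int Q\theta|\le C(YZ)^{3/4}$, the differentiated quantity is comparable to $Z$. As $\Xi^2=(YZ)^{1/2}Z$, this proves (3.4).

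*Proof of (3.5).* Differentiating (2.4) and testing with $\dot\theta$ gives

$$
\frac{c_v}2(\|\sqrt\rho\,\dot\theta\|^2)'+\kappa\|\nabla\dot\theta\|^2
=\int\big(\kappa\nabla(u\cdot\nabla\theta)-c_v\rho\dot\theta u\big)\cdot\nabla\dot\theta+\int S_t\dot\theta .
$$

Here

$$
S_t=-\operatorname{div}\big((S-\nu|J|^2)u\big)+O\big(|\mathbf g|(|\nabla\dot u|+|\nabla H_t|+\rho|\dot\theta|+|\mathbf g|^2)\big).
$$

The right side is therefore at most $C(\|u\|_\infty+\|\mathbf g\|_3)\Gamma^{1/2}\|\dot\theta\|_{H^1}$. Add $\|\sqrt\rho\,\dot\theta\|^2\le\Gamma$, and apply Poincaré's and Young's inequalities. ∎

## 4. The estimate in weak norms

**Lemma 5.** *Let $\rho\ge0$ be a bounded solution of the continuity equation with mean one, where $u\cdot n=0$. Suppose that*

$$
c_v\rho\dot h-\kappa\Delta\vartheta=F,\qquad \partial_n\vartheta=0 .
$$

*Define $\psi$ by $-\Delta\psi=\rho(h-\langle h\rangle)$, $\partial_n\psi=0$ and $\langle\psi\rangle=\langle h\rangle$. Put*

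$$
\mathcal T[h]=\tfrac{c_v}2\big(\|\nabla\psi\|^2+|\Omega|\langle h\rangle^2\big).
$$

*Then $\mathcal T[h]\approx\|\rho h\|_*^2$, $\|\psi\|_{H^1}\le C\|\rho h\|_*$, $\|\psi\|_{H^2}\le C\|\sqrt\rho\,h\|$, and*

$$
\mathcal T[h]'+\kappa\int\rho(h-\langle h\rangle)\vartheta=\int F\psi+c_v\int\rho(h-\langle h\rangle)\,u\cdot\nabla\psi. \tag{4.1}
$$

*Proof.* Put $f=\rho(h-\langle h\rangle)$. It has mean zero, so $\|\nabla\psi\|\approx\|f\|_*$. Together with $|\langle h\rangle|\le C\|\rho h\|_*$ and elliptic regularity, this gives the norm bounds.

Moreover, $f_t+\operatorname{div}(fu)=\rho\dot h-\rho\langle h\rangle'$. Multiply by $c_v\psi$ and integrate. Since $\int f_t\psi=\frac12(\|\nabla\psi\|^2)'$ and $\int\rho\psi=|\Omega|\langle h\rangle$, we obtain (4.1). ∎

The next lemma is the central estimate. Its right side contains $\|w\|^2\approx\|\rho-1\|_*^2$ and no term of the size of $\|\rho-1\|^2$.

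**Lemma 6.** *Assume (B). Let $v,B\in V$ be independent of time, and let $\dot\zeta=0$. Put*

$$
\begin{aligned}
\Lambda&=\|\nabla v\|+\|\nabla B\|+\|\sqrt\rho\,\zeta\|,\\
N&=\|\sqrt\rho\,(y-v)\|^2+\|H-B\|^2+\|\rho(\tau-\zeta)\|_*^2 .
\end{aligned}
$$

*Then $\Lambda$ is constant in time, and there is $\widetilde N\approx N$ with*

$$
\widetilde N'+cY_0\le C\big(Y^2N+\Lambda^2+\|w\|^2\big). \tag{4.2}
$$

*Proof.* The continuity equation shows that $\int\rho\zeta^2$ is conserved. Write $z=y-v$, $b=H-B$, $h=\tau-\zeta$, and

$$
X=Y_0+\Lambda^2,\qquad \mathcal R=(\Lambda+\|w\|)X^{1/2}+Y^{1/2}N^{1/4}X^{3/4}.
$$

Since $N\le CX$, we have $(NX)^{1/2}\le C\mathcal R$.

*Velocity and magnetic field.* By (1.9), identity (2.2) reads

$$
\int\rho\dot u\cdot\Phi+a(y,\Phi)=R\int\rho\tau\operatorname{div}\Phi+\int(J\times H)\cdot\Phi. \tag{4.3}
$$

Test this with $z$ and (2.3) with $b$. Since $(J\times H)\cdot u+(u\times H)\cdot J=0$,

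$$
\begin{aligned}
&\tfrac12(\|\sqrt\rho z\|^2+\|b\|^2)'+a(y,y)+\nu\|J\|^2-R\int\rho\tau\operatorname{div}y\\
&\quad=a(y,v)-R\int\rho\tau\operatorname{div}v-\int(J\times H)\cdot v-\int(u\times H-\nu J)\cdot\operatorname{curl}B\\
&\qquad-\int(J\times H)\cdot w-\int\rho(w_t+u\cdot\nabla w+u\cdot\nabla v)\cdot z .
\end{aligned}
$$

The first four terms on the right are at most $C\Lambda X^{1/2}$. Here we use (B) and $\|u\times H\|\le\|y\|_6\|H\|_3+\|w\|_3\|H\|_6$. For the remaining terms, $u=y+w$ and (3.1) give

$$
\begin{aligned}
\Big|\int(J\times H)\cdot w\Big|&\le C\|J\|\|H\|\le CX^{1/2}(N^{1/2}+\Lambda),\\
\Big|\int\rho w_t\cdot z\Big|&\le C(\|w\|+X^{1/2})N^{1/2},\\
\Big|\int\rho(u\cdot\nabla w)\cdot z\Big|&\le C\|\nabla w\|_3\big(\|w\|\|z\|_6+\|y\|_6\|\sqrt\rho z\|\big),\\
\Big|\int\rho(u\cdot\nabla v)\cdot z\Big|&\le\|u\|_6\,\Lambda\,\|\rho z\|_3\le CY^{1/2}X^{1/2}(NX)^{1/4}.
\end{aligned}
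$$

Each is at most $C\mathcal R$. Hence

$$
(\|\sqrt\rho z\|^2+\|b\|^2)'+c(\|\nabla y\|^2+\|\nabla H\|^2)\le C\|\sqrt\rho\,\tau\|^2+C\mathcal R. \tag{4.4}
$$

*Temperature.* Apply Lemma 5 with $\vartheta=\tau$ and $F=S$. Then

$$
\|\psi\|_{H^1}\le CN^{1/2},\qquad \|\psi\|_{H^2}\le CX^{1/2},\qquad \|\psi\|_\infty+\|\nabla\psi\|_3\le C(NX)^{1/4}.
$$

Thus the transport term in (4.1) is at most $C\mathcal R$, and

$$
\int\rho(h-\langle h\rangle)\tau\ge\|\sqrt\rho\,\tau\|^2-C\mathcal R .
$$

Write $S=S_w+S_1$, where $S_w$ is the left side of (1.10). Expanding $u=w+y$ and $P=R\rho+R\rho\tau$ gives

$$
|S_1|\le C(1+|\nabla w|)(|\nabla y|+\rho|\tau|)+C(|\nabla y|^2+|\nabla H|^2+\rho\tau^2).
$$

Therefore

$$
\Big|\int S_1\psi\Big|\le CY_0^{1/2}\|\psi\|_6+CY_0\|\psi\|_\infty\le C\mathcal R.
$$

For $S_w$ we integrate (1.10) by parts. On $\partial\Omega$ we have $w\cdot n=0$ and $(w\cdot\nabla w)\cdot n=-w_iw_j\partial_in_j$. By the trace inequality $\int_{\partial\Omega}|w|^2\le C\|w\|\|w\|_{H^1}$,

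$$
\Big|\int S_w\psi\Big|\le C\|w\|(1+\|\nabla w\|_3)\|\nabla\psi\|_6+C\|\psi\|_\infty\int_{\partial\Omega}|w|^2\le C\|w\|X^{1/2}.
$$

We conclude that

$$
\mathcal T[h]'+\kappa\|\sqrt\rho\,\tau\|^2\le C\mathcal R .
$$

Add a large multiple of this to (4.4). For every $\delta>0$ we have $\mathcal R\le\delta X+C_\delta(Y^2N+\Lambda^2+\|w\|^2)$, and (4.2) follows. ∎

## 5. Global bounds

**Proposition 7.** *There is $\varepsilon_0>0$ such that every smooth solution with $\rho_0\le\hat\rho$ and $\mathfrak s\le\varepsilon_0$ satisfies (B) and $\int_0^tY^2\le1+4t$ on $[0,T^*)$.*

*Proof.* Suppose $\mathfrak s\le\varepsilon\le1$. The function $K$ is nondecreasing and $K(r)/r$ is nonincreasing. Hence $K(r)\le\varepsilon\sqrt r$ for $r\le1$. The embedding $(L^2,L^6)_{1/2,1}\subset L^3$ gives $\|H_0\|_3\le C\varepsilon$.

**Step 1: short times.** Put $\varphi(t)=t^{-1/4}(K(\sqrt t)+\sqrt t)$. For $t\le1$ it is at most $2$, and its values on $[t/2,t]$ are comparable. Thus, for $T\le1$,

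$$
\sum_{j\ge0}\varphi(2^{-j}T)\le C\int_0^T\varphi(t)\frac{dt}t\le C(\varepsilon+T^{1/4}). \tag{5.1}
$$

Assume that (B) holds on $[0,T]$, with $T\le1$, and that $\int_0^TY^2\le1$.

Fix $t\le T$. Choose $(v_1,B,\zeta_0)$ attaining $K(\sqrt t)$ up to an error $\sqrt t$. Apply Lemma 6 with $v=v_1-w(0)$ and with $\zeta$ transported from $\zeta_0$. Then $N(0)+t\Lambda^2\le Ct^{1/2}\varphi(t)^2$. Since $\|w\|\le C$ and $t\le t^{1/2}\varphi(t)^2$, Gronwall's inequality gives

$$
\int_0^tY\le Ct^{1/2}\varphi(t)^2 .
$$

By (3.3), $Y(t)+\int_s^tZ\le CY(s)$ for $s<t$. Averaging over $s\in(0,t/4)$ gives

$$
Y(t)+\int_{t/4}^tZ\le Ct^{-1/2}\varphi(t)^2. \tag{5.2}
$$

Hence $\int_{t/4}^t(YZ)^{1/2}\le C$. Apply Gronwall's inequality to (3.4) from a time $s\in(t/4,t/2)$, and average over $s$. This gives $\int_{t/2}^t\Gamma\le Ct^{-3/2}\varphi(t)^2$. By Hölder's inequality,

$$
\int_{t/2}^t(Z\Gamma)^{1/4}\le C\varphi(t).
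$$

Lemma 3 and interpolation give $\|G\|_\infty+\|H_t\|_3\le C(Z\Gamma)^{1/4}$. So (5.1) and (5.2) imply

$$
\int_0^T\big(Y^2+\|G\|_\infty+\|H_t\|_3\big)\le C(\varepsilon+T^{1/4}). \tag{5.3}
$$

Along particle paths, $\beta\frac d{dt}\log\rho=-G-P\le\|G\|_\infty$. We can therefore fix $t_0\in(0,1]$ so small that, when $T\le t_0$ and $\varepsilon\le t_0^{1/4}$, (5.3) gives

$$
\rho\le\tfrac32\hat\rho,\qquad \|H\|_3\le\tfrac12,\qquad \int_0^TY^2\le\tfrac12 .
$$

By continuity, these bounds and (5.2) hold on $[0,t_0]\cap[0,T^*)$. We may now assume $T^*>t_0$.

**Step 2: a Lyapunov functional.** Suppose that (B) and $\|\tau\|_\infty\le\eta\le\frac12$ hold on a time interval. Put $\tau^\circ=\tau-\langle\tau\rangle$ and

$$
\begin{gathered}
W_0=\int\Big(\tfrac12\rho|u|^2+\tfrac12|H|^2+R(\rho\log\rho-\rho+1)+\tfrac{c_v}2\rho(\tau^\circ)^2\Big),\\
D_0=a(u,u)+\nu\|J\|^2+\kappa\|\nabla\theta\|^2,\qquad D=D_0+\|\rho-1\|^2 .
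\end{gathered}
$$

Under (B), $\rho\log\rho-\rho+1\approx(\rho-1)^2$, so $W_0\le CD$. Testing (2.2)–(2.4) with $u$, $H$ and $\tau^\circ$ gives

$$
W_0'+D_0=R\langle\tau\rangle\int(\rho-1)\operatorname{div}u+\int Q\tau^\circ-R\int\rho\tau\tau^\circ\operatorname{div}u\le C\eta D .
$$

Now test (2.2) with $w$, writing $P=R\rho(1+\langle\tau\rangle)+R\rho\tau^\circ$. By (3.1),

$$
\begin{aligned}
\Big(\int\rho u\cdot w\Big)'&=\int P\operatorname{div}w-a(u,w)+\int(J\times H)\cdot w+\int\rho u\cdot(w_t+u\cdot\nabla w)\\
&\ge c\|\rho-1\|^2-CD_0 .
\end{aligned}
$$

Let $W=W_0-\delta\int\rho u\cdot w$. Fix first $\delta$ and then $\eta$ sufficiently small. Then

$$
W\approx W_0\le CD,\qquad W'+cD\le0,\qquad |\langle\tau\rangle'|\le CD. \tag{5.4}
$$

The last bound follows from $c_v|\Omega|\langle\tau\rangle'=\int S$ and $\int\operatorname{div}u=0$. No smallness of $W$ has been used.

**Step 3: closing the estimates.** Let $t_0\le T<T^*$, and suppose that

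$$
\text{(B)},\qquad Y\le2,\qquad \|\tau\|_\infty\le\eta\qquad\text{on }(t_0,T]. \tag{5.5}
$$

For $T=t_0$ this assumption is empty. We show that, for small $\varepsilon$, all these inequalities are strict on $[t_0,T]$. By continuity, this proves the proposition.

By (5.2) and (5.5), $Y\le C$ on $[t_0/2,T]$. Then (3.3) bounds $\int Z$ on subintervals of length at most one. Apply (3.4) and then (3.5), averaging over the starting time as in Step 1. We obtain

$$
Z+\|\sqrt\rho\,\dot\theta\|^2+\|\theta\|_{H^2}^2\le C\ \text{ on }[t_0,T],\qquad \int_I\big(\Gamma+\|\dot\theta\|_{H^1}^2\big)\le C, \tag{5.6}
$$

for every interval $I\subset[t_0,T]$ of length at most one.

Consider

$$
\mathcal N=\|\sqrt\rho\,y\|^2+\|H\|^2+\|\rho\tau\|_*^2+\|w\|^2 .
$$

We have $\mathcal N(0)\le C(K(1)+\|\rho_0-1\|_*)^2\le C\varepsilon^2$, and (3.1) gives $(\|w\|^2)'\le C\mathcal N$. Lemma 6 with $v=B=0$ and $\zeta=0$ therefore yields

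$$
\mathcal N(t)\le C\varepsilon^2e^{C_1t}\qquad(0\le t\le T).
$$

On the other hand, $\mathcal N\le C(W+\langle\tau\rangle^2)$, $\langle\tau\rangle^2\le C\mathcal N$ and $W(t_0)\le C$. Thus (5.4) gives

$$
\mathcal N(t)\le C\big(e^{-cs}+\mathcal N(s)\big)\qquad(t_0\le s\le t\le T).
$$

Use the first bound up to time $s=C_1^{-1}\log(1/\varepsilon)$ and the second afterwards. It follows that $\sup_{[0,T]}\mathcal N=o(1)$. Here and below, $o(1)$ tends to zero with $\varepsilon$, uniformly in $T$ and in the solution.

We now interpolate with (5.6). First,

$$
\|\sqrt\rho\,\tau\|^2\le\|\rho\tau\|_*\|\tau\|_{H^1},\qquad \|\nabla H\|^2\le C\|H\|\|H\|_{H^2}.
$$

Testing (4.3) with $y$ gives

$$
\|\nabla y\|^2\le C\big(\|\sqrt\rho\,\dot u\|\|\sqrt\rho\,y\|+\|\sqrt\rho\,\tau\|^2+\|\nabla H\|^2\big).
$$

Hence $Y_0\le C(\mathcal NZ)^{1/2}=o(1)$ on $[t_0,T]$, and so $\|H\|_3=o(1)$. Also

$$
\|\tau\|^2\le\|\sqrt\rho\,\tau\|^2+\|\rho-1\|_*\|\tau^2\|_{H^1}=o(1),\qquad
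\|\tau\|_\infty\le C\|\tau\|^{1/4}\|\tau\|_{H^2}^{3/4}=o(1).
$$

It remains to bound the density. Since $\beta\operatorname{div}y=G+R+R\rho\tau$, we have $\|G+R\|=o(1)$. The inequality $\|f\|_\infty\le C\|f\|^{1/4}\|f\|_{W^{1,6}}^{3/4}$, Lemma 3 and (5.6) then give

$$
\int_s^t\|\operatorname{div}y\|_\infty\le o(1)(1+t-s)\qquad(t_0\le s\le t\le T).
$$

Along a particle path,

$$
\frac d{dt}\log\rho=-\frac R\beta(\rho-1)-\operatorname{div}y .
$$

On an interval $[s,t]$ where $\rho\ge\frac32\hat\rho$, the increase of $\log\rho$ is therefore at most

$$
-\frac R\beta(t-s)+o(1)(1+t-s)\le o(1).
$$

Since $\rho(t_0)\le\frac32\hat\rho$, we get $\rho\le\frac74\hat\rho$ for small $\varepsilon$. All the inequalities in (5.5) are now strict. ∎

## 6. Regularity, continuation and decay

Consider a solution as in Proposition 7. The next lemma uses no further smallness and no lower bound on the density.

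**Lemma 8.** *Let $T\le T^*$ be finite. The following bounds hold on $(0,T)$.*

*(i) With constants depending also on $T$ and $Y(0)$,*

$$
\sup\big(Y+tZ+t^2\|\theta\|_{H^2}^2\big)+\int_0^T\big(Z+t\Gamma+t^2\|\dot\theta\|_{H^1}^2\big)\le C .
$$

*(ii) With constants depending in addition on $\|\rho_0\|_{W^{1,q}}$, we have $\|u\|_{H^2}^2\le CZ$, the norms in (1.4) are bounded, and $u$ is bounded in $L^pW^{2,q}$ for some $p>1$.*

*(iii) With constants depending in addition on $Z(0)$ and $\|\rho_0\|_{W^{2,q}}$, the norms in (1.7) are bounded for each $s>0$. So are the norms of $u$ in $L^1W^{3,q}$ and of $(u,H)$ in $L^2H^3$.*

*Proof.* Below, membership in a space means a bound with the stated dependence.

**(i)** Since $Y^2\in L^1$, (3.3) gives $Y\in L^\infty$ and $Z\in L^1$. Multiply (3.4) by $t$ and apply Gronwall's inequality. Then multiply (3.5) by $t^2$, integrate, and use Lemma 3.

**(ii)** Put $\sigma=\frac32-\frac3q\in(0,1)$. By Lemma 3,

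$$
m_q:=e+\|(G,\omega,\theta)\|_{W^{1,q}}\le CZ^{(1-\sigma)/2}\Gamma^{\sigma/2}.
$$

Thus $t^{\sigma/2}m_q\in L^2$, and so $m_q\in L^p$ for some $p>1$.

Let $f=e+\|\nabla\rho\|_q$. The div–curl estimate gives $\|u\|_{W^{2,q}}\le Cm_qf$, and $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le Cm_q$. Differentiating the continuity equation and using (2.1), we get

$$
f'\le C\big(\|\nabla u\|_\infty f+\|u\|_{W^{2,q}}\big)\le Cm_q(\log m_q+\log f)f .
$$

Gronwall's inequality bounds $\log f$. Finally, $\|\nabla P\|\le C\|\theta\|_{H^1}$ gives $\|u\|_{H^2}^2\le CZ$.

**(iii)** *First bounds.* Now (3.4) needs no time weight, and (3.5) needs only the weight $t$. Hence

$$
Z\in L^\infty,\quad \Gamma\in L^1,\quad (u,H),\ \sqrt t\,\theta\in L^\infty H^2,\quad \sqrt t\,\dot\theta,\ \sqrt t\,\theta_t\in L^2H^1 .
$$

The elliptic and transport estimates give

$$
\|(u,H)\|_{H^3}\le C\Gamma^{1/2}(1+\|\rho\|_{H^2}),\qquad
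\frac d{dt}\|\rho\|_{H^2}\le C\big(\|\nabla u\|_\infty\|\rho\|_{H^2}+\|u\|_{H^3}\big).
$$

Thus $\rho\in L^\infty H^2$, $\rho_t\in L^\infty H^1$ and $(u,H)\in L^2H^3$.

*Second time derivatives.* Put

$$
\begin{aligned}
\ell^2&=1+\|(u_t,H_t)\|_{H^1}^2,\qquad m=\Gamma+t\|\theta_t\|_{H^1}^2\in L^1,\\
E&=1+t\ell^2+t^2\big(\|\sqrt\rho\,u_{tt}\|^2+\|H_{tt}\|^2+\|\theta_t\|_{H^1}^2\big)+t^3\|\sqrt\rho\,\theta_{tt}\|^2,\\
\mathcal D&=t^2\|(u_{tt},H_{tt})\|_{H^1}^2+t^3\|\theta_{tt}\|_{H^1}^2,\qquad \mathcal R=mE+(m\mathcal D)^{1/2}.
\end{aligned}
$$

The continuity equation and $P_t=R\rho\dot\theta-\operatorname{div}(Pu)$ give

$$
\ell^2+\|\mathbf g_t\|^2\le Cm,\qquad \|\rho_{tt}\|+\|(\rho u)_t\|_{H^1}\le C\ell,\qquad \|(\rho u)_{tt}\|\le C(\ell+\|\sqrt\rho\,u_{tt}\|).
$$

Differentiate (2.2)–(2.4) once and test with $u_{tt}$, $H_{tt}$ and $\theta_{tt}$. Estimating the diffusion terms by Cauchy–Schwarz, we obtain

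$$
\begin{aligned}
\|\sqrt\rho\,u_{tt}\|^2+\|H_{tt}\|^2&\le Cm^{1/2}\|(u_{tt},H_{tt})\|_{H^1},\\
\|\sqrt\rho\,\theta_{tt}\|^2&\le C(m^{1/2}+\|\theta_t\|_{H^1})\|\theta_{tt}\|_{H^1}.
\end{aligned}
$$

Consequently

$$
t\big(\|\sqrt\rho\,u_{tt}\|^2+\|H_{tt}\|^2\big)+t^2\|\sqrt\rho\,\theta_{tt}\|^2\le C(m\mathcal D)^{1/2}. \tag{6.1}
$$

Elliptic regularity for the once-differentiated equations gives

$$
\|\mathbf g_t\|_{H^1}\le C\big(\|\sqrt\rho\,u_{tt}\|+\|H_{tt}\|+\ell+\|\theta_t\|_{H^1}+\|\theta\|_{H^2}\big)\le Ct^{-1}E^{1/2}. \tag{6.2}
$$

For $f=u$ or $f=\theta$,

$$
\begin{gathered}
\partial_t^2(\rho\dot f)=\rho(\partial_t+u\cdot\nabla)f_{tt}+2\rho_tf_{tt}+I_f,\\
I_f=\rho_{tt}f_t+2(\rho u)_t\cdot\nabla f_t+(\rho u)_{tt}\cdot\nabla f .
\end{gathered}
$$

The terms in the twice-differentiated equations satisfy

$$
\begin{aligned}
\Big|\int\rho_t|f_{tt}|^2\Big|&=\Big|\int\rho u\cdot\nabla|f_{tt}|^2\Big|\le C\|\sqrt\rho f_{tt}\|\|\nabla f_{tt}\|,\\
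\|I_f\|_{6/5}&\le C\ell\|f_t\|_{H^1}+C(\ell+\|\sqrt\rho\,u_{tt}\|)\|f\|_{H^2},\\
\|P_{tt}\|&\le C\big(\|\sqrt\rho\,\theta_{tt}\|+\|\theta_t\|_{H^1}+\ell\|\theta\|_{H^2}\big),\\
\|\mathbb M_{tt}\|&\le C(\|H_{tt}\|+\ell^2),\\
\|(u\times H)_{tt}\|&\le C(\|u_{tt}\|+\|H_{tt}\|+\ell^2),\\
\|S_{tt}\|_{6/5}&\le C\big(\|\mathbf g_{tt}\|+\|\mathbf g_t\|\|\mathbf g_t\|_{H^1}\big).
\end{aligned}
$$

Differentiate (2.2)–(2.4) twice and test with $t^2u_{tt}$, $t^2H_{tt}$ and $t^3\theta_{tt}$. By these bounds, (6.1) and (6.2),

$$
\begin{aligned}
(t^2\|\sqrt\rho\,u_{tt}\|^2)'+ct^2\|u_{tt}\|_{H^1}^2&\le C\mathcal R,\\
(t^2\|H_{tt}\|^2)'+ct^2\|H_{tt}\|_{H^1}^2&\le Ct^2\|u_{tt}\|_{H^1}^2+C\mathcal R,\\
(t^3\|\sqrt\rho\,\theta_{tt}\|^2)'+ct^3\|\theta_{tt}\|_{H^1}^2&\le Ct^2\|(u_{tt},H_{tt})\|_{H^1}^2+C\mathcal R .
\end{aligned}
$$

Direct differentiation also gives $(t\ell^2+t^2\|\theta_t\|_{H^1}^2)'\le C\mathcal R$. A weighted sum $\widetilde E\approx E$ therefore satisfies

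$$
\widetilde E'+c\mathcal D\le Cm\widetilde E .
$$

A smooth solution has $U_t\in C_tH^1$ and $U_{tt}\in L^2L^2$ near $t=0$, so $\liminf_{t\to0}E=1$. Hence $E\in L^\infty$ and $\mathcal D\in L^1$. By (6.1) and (6.2), $\sqrt t\,u_t\in L^2H^2$.

*The density in $W^{2,q}$.* Interpolation gives

$$
t^{\sigma/2}\big(\|u_t\|_{W^{1,q}}+\|\rho\dot\theta\|_q\big)\in L^2 .
$$

Also $\|S\|_q\le C\|\mathbf g\|_\infty\in L^2$. Thus $u_t\in L^1W^{1,q}$ and $\theta\in L^1W^{2,q}$. Now

$$
\begin{aligned}
\|u\|_{W^{3,q}}&\le C\big(\|u_t\|_{W^{1,q}}+\|(u,H)\|_{H^3}+\|\theta\|_{W^{2,q}}\|\rho\|_{W^{2,q}}\big),\\
\frac d{dt}\|\rho\|_{W^{2,q}}&\le C\big(\|u\|_{H^3}\|\rho\|_{W^{2,q}}+\|u\|_{W^{3,q}}\big).
\end{aligned}
$$

Gronwall's inequality gives $\rho\in L^\infty W^{2,q}$ and $u\in L^1W^{3,q}$.

Finally, work on $[s,T)$. The bound on $E$, (6.2) and the differentiated temperature equation give $U_t\in L^\infty H^2$. Elliptic regularity in (1.1) gives first $U\in L^\infty H^3$, and then $u\in L^\infty W^{3,q}$ and $(\theta,H)\in L^\infty H^4$. ∎

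### Continuation

Suppose $T^*<\infty$. Since $\nabla u\in L^1(0,T^*;L^\infty)$ and $Q\ge0$, the continuity equation and the maximum principle keep $\rho$ and $\theta$ bounded away from zero.

On $[T^*/2,T^*)$, Lemma 8 bounds $\|U\|_{H^3}$ and gives $\|u\|_{H^4}\le C(1+\|\rho\|_{H^3})$. The transport estimate

$$
\frac d{dt}\|\rho\|_{H^3}\le C\big(\|u\|_{H^3}\|\rho\|_{H^3}+\|u\|_{H^4}\big)
$$

then bounds $\|\rho\|_{H^3}$. This contradicts maximality, so $T^*=\infty$.

### Decay

Constants again depend only on $\hat\rho$, $\Omega$ and the coefficients. The bounds (5.4)–(5.6) hold on $[t_0,\infty)$. Hence $\langle\theta\rangle$ has a limit $\theta_\infty\in[\frac12,\frac32]$, and

$$
W(t)+|\langle\theta\rangle-\theta_\infty|+\int_t^\infty D\le Ce^{-ct}.
$$

Put $f=\|\sqrt\rho\,\dot\theta\|^2+L\|H_t\|^2+L^2\|\sqrt\rho\,\xi\|^2$. For large fixed $L$, inequalities (3.5), (3.7), (3.8) and (5.6) give $f'\le C$.

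Test (2.2)–(2.4) with $\xi$, $H_t$ and $\dot\theta$. Since

$$
\|P-R\langle\theta\rangle\|+\|k\|+\|J\times H\|+\|u\times H\|+\|S\|_{6/5}\le CD^{1/2},
$$

we obtain $f\le CD^{1/2}(\Gamma^{1/2}+\|\dot\theta\|_{H^1})$. Thus $\int_{t-1}^tf\le Ce^{-ct}$ for $t\ge2$. The inequality

$$
f(t)\le\delta^{-1}\int_{t-\delta}^tf+C\delta,\qquad \delta=e^{-ct/2},
$$

shows that $f$ decays exponentially.

Testing (2.2) with $u$, and using $\|\nabla H\|^2\le C\|H\|$, shows that $\|\nabla u\|+\|\nabla H\|$ decays exponentially. So does $\|\sqrt\rho\,\dot u\|$. By interpolation with (5.6), so do $\|S\|$, $\|J\times H\|$ and $\|\operatorname{curl}(u\times H)\|$.

The elliptic equations for $\theta$ and $H$ now give their $H^2$ decay. Finally, (3.2) and

$$
\|u\|_{W^{1,6}}\le C\big(\|G+R\theta_\infty\|_{H^1}+\|\omega\|_{H^1}+\|P-R\theta_\infty\|_6\big)
$$

complete the proof of (1.5) for smooth solutions.

## 7. Existence

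Take $\varepsilon=\varepsilon_0/2$. We approximate the data by data of smooth solutions.

**Cases (a) and (b).** Truncate the expansions of $u_0$ and $H_0$ in eigenfunctions of $A$ with the slip conditions. This gives smooth fields $u_0^j,H_0^j$ that satisfy (1.2) and converge in $V$. The Helmholtz decomposition is orthogonal for both $a$ and the $L^2$ product, so $\operatorname{div}H_0^j=0$.

Choose $\theta_0^j$ to be $1/j$ plus a nonnegative $C_c^\infty$ function, converging to $\theta_0$ in $L^2(\rho_0dx)$. Then choose smooth densities $0<\rho_0^j\le\hat\rho$ of mean one, converging to $\rho_0$ in $L^2$, and in $W^{1,q}$ in case (b). They are obtained by smoothing $(1-\delta)\rho_0+\delta$ and correcting the mean. Take this convergence so fast that $\sqrt{\rho_0^j}\,\theta_0^j\to\sqrt{\rho_0}\,\theta_0$ in $L^2$.

**Case (c).** The same constructions give $\rho_0^j\to\rho_0$ in $W^{2,q}$ and $H_0^j\to H_0$ in $H^2$. Using the Neumann heat semigroup, put $\theta_0^j=1/j+e^{\Delta/j}\theta_0$, which converges in $H^1$. Choose smooth $g_0^j\to g_0$ in $L^2$, and define $u_0^j$ by solving (1.6) for these data with the slip conditions. Then $u_0^j\to u_0$ in $H^2$, and $Z(0)$ is bounded in $j$.

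**Tangency of $u_t(0)$.** Let $d$ be the distance to $\partial\Omega$, and let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ near zero. For smooth $h$, add to $u_0^j$ the field $\nabla\big(h\,d^3\chi_0(d/\delta)\big)$. It is curl-free, it vanishes on $\partial\Omega$ together with its gradient, and its $H^2$ norm is $O(\delta^{1/2})$.

This changes $\rho_0^ju_t(0)\cdot n$ by $-6\beta h$ on $\partial\Omega$. A suitable $h$ therefore makes $u_t(0)$ tangent. Taking $\delta=\delta_j$ small preserves all the preceding convergences and bounds.

**Smallness.** Testing the infimum with fixed $(v,B,\zeta)$ gives $\limsup_jK_j(r)\le K(r)$. Also $K_j(r)\le Cr$, with $C$ independent of $j$. Fatou's lemma gives $\limsup_j\mathfrak s_j\le\mathfrak s<\varepsilon_0$. For large $j$ the smooth solutions are therefore global. They satisfy (B), (1.5) and the relevant parts of Lemma 8 uniformly in $j$.

**Passage to the limit.** Fix $0<s<T$. By Lemmas 3 and 8(i) and by (3.6), the following hold uniformly on $[s,T]$:

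- $u^j$ is bounded in $L^\infty W^{1,6}$;
- $(\theta^j,H^j)$ is bounded in $L^\infty H^2$;
- $(G^j,\omega^j)$ is bounded in $L^\infty H^1$;
- the time derivatives of all these functions are bounded in $L^2L^2$.

By the Aubin–Lions lemma, along a diagonal subsequence $U^j$ converges uniformly on $\overline\Omega\times[s,T]$, and $G^j,\omega^j,J^j$ converge strongly in $L^2$. Also $\rho^j\rightharpoonup\rho$ weakly-$*$.

The pressure and the inertial terms are linear in $\rho$, so they pass to the limit. So does the heat source, because

$$
S=G\operatorname{div}u+\mu|\omega|^2+\nu|J|^2+2\mu\operatorname{div}(u\cdot\nabla u-u\operatorname{div}u).
$$

The boundary conditions pass to the limit as traces.

By the equations and Lemma 8(i), the time derivatives of $\rho^j$, $\rho^ju^j$, $\rho^j\theta^j$ and $H^j$ are bounded in $L^2(0,T;(H^1)^*)$. Hence these functions converge in $C([0,T];(H^1)^*)$, and the initial data are attained. After extracting a limit of $\theta_\infty^j$, all the bounds pass to the limit by lower semicontinuity.

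In case (c), the continuity of $(u,H)$ in $H^2$ follows from $(u,H)\in L^2H^3\cap H^1H^1$. The continuity of $\rho$ in $W^{2,q}$ follows from the continuity equation with $u\in L^1W^{3,q}$. This proves Theorem 1 except for uniqueness.

## 8. Uniqueness

Let $(\rho,u,\theta,H)$ and $(\tilde\rho,\tilde u,\tilde\theta,\tilde H)$ be strong solutions on $(0,T)$ with the same data. Constants may now depend on both solutions. Dots on tilded quantities refer to the velocity $\tilde u$. Put

$$
r=\rho-\tilde\rho,\qquad z=u-\tilde u,\qquad h=\theta-\tilde\theta,\qquad b=H-\tilde H,
$$

and

$$
\begin{gathered}
N=\|\sqrt\rho z\|^2+\|b\|^2+\|\rho h\|_*^2,\qquad X=\|(z,b)\|_{H^1}^2+\|\sqrt\rho\,h\|^2,\\
\mathcal E(t)=\sup_{(0,t]}N+\int_0^tX .
\end{gathered}
$$

We have $r_t+\operatorname{div}(r\tilde u)=-\operatorname{div}(\rho z)$ with $\nabla\tilde u\in L^1L^\infty$. The $L^2$ estimate, and duality with $H^1$ solutions of $\phi_t+\tilde u\cdot\nabla\phi=0$, give respectively

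$$
\|r(t)\|\le C\int_0^t\|z\|_{H^1}\le C(t\mathcal E)^{1/2},\qquad
\|r(t)\|_*\le C\int_0^t\|\rho z\|\le Ct\,\mathcal E^{1/2}. \tag{8.1}
$$

In particular, $\|r\|\le Ct$ and $\|r\tilde\theta\|_*\le C\sqrt t$. Since

$$
\rho h=(\rho\theta-\tilde\rho\tilde\theta)-r\tilde\theta,\qquad \rho z=(\rho u-\tilde\rho\tilde u)-r\tilde u,
$$

the functions $\rho h$, $\rho z$ and $b$ tend to zero in $(H^1)^*$ as $t\to0$. As $z$ and $b$ are bounded in $H^1$, we get $N(0+)=0$. The same identities show that $\mathcal E$ is finite.

By (1.4),

$$
m=1+\|\tilde\theta\|_{H^1}^2+t\big(\|\dot{\tilde u}\|_{H^1}^2+\|\tilde\theta\|_{H^2}^2\big)+t^2\|\dot{\tilde\theta}\|_{H^1}^2\in L^1(0,T).
$$

Put $\mathcal R=N^{1/4}X^{3/4}+(m\mathcal EX)^{1/2}$. Subtract the equations and use (8.1), together with $\|\rho z\|_3+\|b\|_3\le C(NX)^{1/4}$. This gives

$$
\begin{aligned}
\tfrac12(\|\sqrt\rho z\|^2)'+a(z,z)
&=-\int(\rho z\cdot\nabla\tilde u+r\dot{\tilde u})\cdot z+R\int(\rho h+r\tilde\theta)\operatorname{div}z-\int(\mathbb M-\tilde{\mathbb M}):\nabla z\\
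&\le C\|\sqrt\rho\,h\|\|z\|_{H^1}+C\mathcal R,\\
\tfrac12(\|b\|^2)'+\nu\|\operatorname{curl}b\|^2
&=\int(z\times H+\tilde u\times b)\cdot\operatorname{curl}b\le C\|z\|_{H^1}\|b\|_{H^1}+C\mathcal R .
\end{aligned}
$$

For the temperature, apply Lemma 5 with $\vartheta=h$ and

$$
F=S-\tilde S-c_v\big(r\dot{\tilde\theta}+\rho z\cdot\nabla\tilde\theta\big).
$$

We have $\|\psi\|_\infty+\|\nabla\psi\|_3\le C(NX)^{1/4}\le CX^{1/2}$, and

$$
\begin{aligned}
\|S-\tilde S\|_1+\|\rho z\cdot\nabla\tilde\theta\|_1&\le C\big(X^{1/2}+(m\mathcal E)^{1/2}\big),\\
\Big|\int r\dot{\tilde\theta}\psi\Big|&\le C\|r\|_*\|\dot{\tilde\theta}\|_{H^1}\|\psi\|_{H^2}\le C(m\mathcal EX)^{1/2}.
\end{aligned}
$$

The transport term in (4.1) and $\langle h\rangle^2$ are also at most $C\mathcal R$. Hence

$$
\mathcal T[h]'+\kappa\|\sqrt\rho\,h\|^2\le C\mathcal R .
$$

Add the magnetic, velocity and temperature inequalities with weights $1$, $L$ and $L^2$, where $L$ is large. Young's inequality and integration give

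$$
\mathcal E(t)\le C\int_0^tm\,\mathcal E .
$$

So $\mathcal E=0$. Thus $r$, $z$, $b$ and $\rho h$ vanish. The temperature equations then give $\Delta h=0$ and $\partial_nh=0$, so $h$ is constant in space. Since $\int\rho h=0$, we have $h=0$. This completes the proof of Theorem 1. ∎

## References

1. Y. Chen, Y. Chen, X. Wang, *Global well-posedness of full compressible magnetohydrodynamic system in 3D bounded domains with large oscillations and vacuum*, arXiv:2208.04480.
2. X. Huang, J. Li, *Global classical and weak solutions to the three-dimensional full compressible Navier–Stokes system with vacuum and large oscillations*, Arch. Ration. Mech. Anal. 227 (2018).
3. G. Cai, J. Li, *Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains*, Indiana Univ. Math. J. 72 (2023).
4. J. Li, B. Lü, X. Wang, *Global existence of classical solutions to full compressible Navier–Stokes system with large oscillations and vacuum in 3D bounded domains*, arXiv:2207.00441.
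5. L. Xu, X. Zhong, *Global well-posedness for the compressible Navier–Stokes equations in 3D bounded domains under a new smallness condition*, arXiv:2610.23091.
6. Jinkai Li, *Global small solutions of heat conductive compressible Navier–Stokes equations with vacuum: smallness on scaling invariant quantity*, Arch. Ration. Mech. Anal. 237 (2020).
7. H. Wen, Adv. Math. 482 (2025), Paper No. 110628.
8. H. Xu, X. Zhong, arXiv:2606.16238; L. Xu, X. Zhong, arXiv:2607.21926 and arXiv:2611.22550.
9. P. Zhang, *Global Fujita–Kato solution of 3-D inhomogeneous incompressible Navier–Stokes system*, arXiv:1806.03612.
10. X. Wang, J. Wu, F. Xu, *Fujita–Kato solution for the 3D compressible pressureless Navier–Stokes equations with discontinuous and large-variation density*, arXiv:2508.09764.
11. D. Hoff, *Discontinuous solutions of the Navier–Stokes equations for multidimensional flows of heat-conducting fluids*, Arch. Ration. Mech. Anal. 139 (1997).
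12. B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011).
13. A. A. Zlotnik, *Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations*, Differ. Equ. 36 (2000).
14. H. Gong, J. Li, X.-G. Liu, X. Zhang, arXiv:1905.07851; X. Huang, arXiv:1905.11809.
15. S. Agmon, A. Douglis, L. Nirenberg, Comm. Pure Appl. Math. 17 (1964); W. von Wahl, *Estimating $\nabla u$ by $\operatorname{div}u$ and $\operatorname{curl}u$*, Math. Methods Appl. Sci. 15 (1992).
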